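# A short proof of uniform convergence to the Airy line ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dauvergne, Nica and Virág proved that geometric last passage percolation converges to the Airy line ensemble, uniformly on compact sets, in every feasible parameter regime. We give a short proof of their theorem. Tightness follows from a deterministic reflection inequality for interlacing sequences, without monotone couplings or comparison with Brownian bridges. Convergence of the kernel follows from dominated convergence on one pair of contours, with no case distinctions.

## 1. Introduction

Place independent geometric weights of mean $1/\beta$ on $\mathbb N^2$. A weight equals $i\ge0$ with probability $(1-q)q^i$, where $q=1/(1+\beta)$. Let $L_{n,k}(j)$ be the largest total weight of $k$ disjoint up-right paths from $(1,i)$ to $(j,n-k+i)$, $1\le i\le k$. For $k>\min(j,n)$, let it be the total weight of the $j\times n$ box. Put $L_{n,0}=0$ and
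$$\lambda_k(j)=L_{n,k}(j)-L_{n,k-1}(j),$$
with $\lambda_k(j)=0$ for $j\le0$. Define
$$g(m)=\frac{m+n}{\beta}+2\kappa\sqrt{mn},\qquad \kappa^2=\frac1\beta\Big(1+\frac1\beta\Big).$$
With $g,g',g''$ evaluated at $m$, set
$$\tau^3=\frac{2g'(1+g')}{(g'')^2},\qquad \chi^3=\frac{[g'(1+g')]^2}{-2g''},\qquad h(j)=g+(j-m)g'.$$
The parameters $m,n,\beta$ depend on an index $N\to\infty$, which we usually suppress. We allow real $m>0$.

**Theorem 1** ([DNV, Theorem 1.1]). *The following are equivalent.*

(i) *$n\to\infty$, $m\to\infty$ and $mn/\beta\to\infty$.*

(ii) *The processes $\mathcal L^N_k(t)=\chi^{-1}(\lambda_k-h)(\lfloor m\rfloor+\lfloor\tau t\rfloor)$ converge in distribution, uniformly on compact subsets of $\mathbb N\times\mathbb R$, to the parabolic Airy line ensemble $\mathcal L$.*

### Previous work

Prähofer and Spohn [PS] obtained the finite-dimensional limit for polynuclear growth. Johansson [J] proved uniform convergence of the top line of the geometric model along an antidiagonal. Corwin and Hammond [CH] constructed the continuous ensemble and proved uniform convergence in the Brownian case.

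To my knowledge, [DNV] is the only proof of Theorem 1 that covers all regimes. It first passes to Bernoulli walks and constructs piecewise contours by a case analysis of angles. It then proves tightness using monotone couplings, an invariance principle for bridges, Hausdorff limits of the lower lines, and a bound on acceptance probabilities.

Later tightness theorems [DFF+, S, D] need only one-point information. The closest to our setting is Dimitrov's [D, Theorem 1.1]. It is stated for a fixed slope, and its proof uses monotone coupling and strong approximation by Brownian bridges. Subsequential limits can also be identified through the deep characterization theorem of Aggarwal and Huang [AH]. We use none of these results.

### What is new

Both halves of the proof are simplified. Tightness is replaced by the following statement, which appears to be new.

Write $\mu\prec\nu$ if the partitions satisfy $\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$. Consider a random sequence of partitions $(\lambda(j))_{j\in I}$ on a finite integer interval, with $\lambda(j)\prec\lambda(j+1)$. Call it *Gibbs* if the probability of an interlacing sequence depends only on its first and last terms.

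**Theorem 2.** *For each $N$, take a Gibbs sequence $(\lambda(j))_{j\in I}$, any affine function $h$, and any $\chi,\tau>0$. Assume $\tau\to\infty$, $\min I/\tau\to-\infty$ and $\max I/\tau\to\infty$. If the finite-dimensional distributions of $(k,t)\mapsto\chi^{-1}(\lambda_k-h)(\lfloor\tau t\rfloor)$ converge to those of a process with continuous paths, then the convergence in distribution is uniform on compact sets.*

This assumes no diffusive scaling, no moment bounds and no separation of the lines. Unlike [D], it assumes that the limit is continuous. For Theorem 1, continuity is part of the definition of $\mathcal L$.

For the finite-dimensional distributions, we stay with the geometric model and integrate along exact steepest descent curves. A concavity property confines these curves to the correct half-planes. All estimates then depend on a single small parameter.

### Inputs

Apart from textbook analysis and probability, the proof of Theorem 1 uses three classical facts. The proof in [DNV] starts from (A), (B) and the Bernoulli analogue of (C).

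**(A) The limit** [PS, CH]. The ensemble $\mathcal L$ consists of continuous functions $\mathcal L_1>\mathcal L_2>\cdots$. At any finite set of times, its points are determinantal with kernel
$$K(s,x;t,y)=-\mathbf 1_{s>t}\frac{e^{-(x-y)^2/(4(s-t))}}{\sqrt{4\pi(s-t)}}+\frac1{(2\pi i)^2}\iint\frac{e^{u^3/3+su^2-xu}}{e^{v^3/3+tv^2-yv}}\frac{du\,dv}{u-v}.$$
Here $u$ runs from $e^{-\pi i/3}\infty$ to $e^{\pi i/3}\infty$ in the right half-plane, and $v$ runs from $e^{-2\pi i/3}\infty$ to $e^{2\pi i/3}\infty$ in the left half-plane. This is the definition in [DNV] after the substitution $(u,v)\mapsto(-v,-u)$.

**(B) RSK and Greene's theorem** ([O]; see also [DY]). The law of $(\lambda(0),\dots,\lambda(J))$ gives each sequence $\varnothing=\lambda(0)\prec\cdots\prec\lambda(J)$ the probability $(1-q)^{nJ}s_{\lambda(J)}(q,\dots,q)$, where the Schur polynomial has $n$ variables. In particular, the sequence is Gibbs.

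**(C) The Schur process kernel** ([OR]; see also [J, BR]). Take any $a,b\in(0,1)$ with $ab=q$, and let $F_j(z)=(1-b/z)^n(1-az)^{-j}$. The points $(j,\lambda_k(j)-k)$, $j,k\ge1$, are determinantal. The kernel at $(j,\xi;j',\xi')$ is
$$-\frac{\mathbf 1_{j>j'}}{2\pi i}\oint\frac{F_j(z)z^{-\xi}}{F_{j'}(z)z^{-\xi'}}\frac{dz}{z}+\frac1{(2\pi i)^2}\oint\!\!\oint\frac{F_j(z)z^{-\xi}}{F_{j'}(w)w^{-\xi'}}\frac{dz\,dw}{z(z-w)}.$$
The contours are positively oriented circles about $0$ with $b<|w|<|z|<1/a$.

## 2. Tightness by reflection

Fix $k$ and put $Y(j)=\chi^{-1}\sum_{i\le k}(\lambda_i-h)(j)$. Each line is a difference of two such sums. So for Theorem 2 it suffices to control the modulus of continuity of $f_N(t)=Y(\lfloor\tau t\rfloor)$.

**Lemma 3.** *For $c<d$ in $I$, there is a measure-preserving bijection $\lambda\mapsto\lambda^*$ of interlacing sequences that changes only the terms with $c<j<d$ and satisfies*
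$$Y(j)+Y^*(c+d-j)\ge Y(c)+Y(d),\qquad c\le j\le d.\tag{1}$$

The bijection is a version of Schützenberger's evacuation, built from Bender–Knuth involutions [BK] in the piecewise linear form of [KB].

*Proof.* Affine shifts and positive scalings do not affect (1), so take $Y=\lambda_1+\dots+\lambda_k$.

Let $c<j<d$. Given $\mu=\lambda(j-1)$ and $\nu=\lambda(j+1)$, the constraints on $\lambda(j)$ are exactly
$$\max(\mu_i,\nu_{i+1})\le\lambda_i(j)\le\min(\mu_{i-1},\nu_i),\qquad i\ge1,$$
with $\mu_0=\infty$. The *toggle at $j$* reflects each $\lambda_i(j)$ in the midpoint of its interval. It is an involution, and it preserves the measure by the Gibbs property. Since $\max+\min$ of two numbers is their sum, the new value $\widetilde Y(j)$ satisfies
$$Y(j)+\widetilde Y(j)=\nu_1+\sum_{i<k}(\mu_i+\nu_{i+1})+\max(\mu_k,\nu_{k+1})\ge Y(j-1)+Y(j+1).$$
Thus a toggle swaps two adjacent increments of $Y$ and then transfers a nonnegative amount from the right one to the left one.

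Write the increment $Y(i)-Y(i-1)$ on a card labelled $i$, for $c<i\le d$. Reverse the cards by toggles: move card $d$ to the first place, then card $d-1$ to the second place, and so on. In each swap, the card moving left has the larger label. Hence the total on the cards with labels greater than $j$ never decreases. This total starts as $Y(d)-Y(j)$ and ends as $Y^*(c+d-j)-Y(c)$. ∎

*Proof of Theorem 2.* We rule out upward spikes by stopping at the first one and averaging over a time lag, a device due to Aldous [A]. Reflection then turns downward spikes into upward ones.

Fix $M\in\mathbb N$, $\alpha>0$ and $0<\eta\le\delta\le1/3$ with $1/\eta\in\mathbb N$. Take $N$ large. Call the integers $\lfloor\tau t\rfloor$, $t\in\eta\mathbb Z$, *mesh points*. Let $[j]$ be the last mesh point at or before $j$, and put
$$Z(j)=Y(j)-Y([j]).$$
Let $V$ and $V'$ be the images of $[-M,M]$ and $[-M,M+1]$ under $t\mapsto\lfloor\tau t\rfloor$. Define the event
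$$G=\big\{|f_N(t)-f_N(t')|\le\alpha\ \text{ for all }t,t'\in\eta\mathbb Z\cap[-M,M+1]\text{ with }|t-t'|\le3\delta\big\}.$$
Let $\operatorname{osc}(\cdot)$ be the modulus of continuity of the limit of $f_N$ on $[-M,M+1]$. Then
$$\limsup_N\mathbb P(G^c)\le\mathbb P(\operatorname{osc}(3\delta)\ge\alpha),\tag{2}$$
$$\limsup_N\frac1\tau\sum_{i\in V'}\mathbb P(|Z(i)|>\alpha)\le(2M+1)\,\mathbb P(\operatorname{osc}(\eta)\ge\alpha).\tag{3}$$
The first bound is the portmanteau theorem. For the second, write the normalized sum as an integral over $t\in[-M,M+1]$, up to $O(1/\tau)$. For each fixed $t$ and large $N$, we have $Z(\lfloor\tau t\rfloor)=f_N(t)-f_N(\eta\lfloor t/\eta\rfloor)$. Now apply the portmanteau theorem and Fatou's lemma.

*Upward spikes.* Let $\sigma$ be the first $j\in V$ with $Z(j)>6\alpha$, if there is one. Call $i$ *bad* if $G$ fails or $|Z(i)|>\alpha$. Fix $j\in V$ and $1\le\ell\le\delta\tau$. Lemma 3 on $[j,j+2\ell]$ gives
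$$Y(j)\le Y(j+\ell)+Y^*(j+\ell)-Y(j+2\ell).$$
Suppose that $j+\ell$ and $j+2\ell$ are not bad for $\lambda$, and that $j+\ell$ is not bad for $\lambda^*$. Then all three terms on the right are within $2\alpha$ of $Y([j])=Y^*([j])$. So $Z(j)\le6\alpha$, and $\sigma\ne j$.

The bijection preserves both the measure and the event $\{\sigma=j\}$. Therefore
$$\mathbb P(\sigma=j)\le2\,\mathbb P(\sigma=j,\ j+\ell\text{ bad})+\mathbb P(\sigma=j,\ j+2\ell\text{ bad}).$$
Averaging over $\ell$ and summing over $j$ gives
$$\mathbb P\big(\max_VZ>6\alpha\big)\le3\,\mathbb P(G^c)+\frac3{\lfloor\delta\tau\rfloor}\sum_{i\in V'}\mathbb P(|Z(i)|>\alpha).\tag{4}$$

*Downward spikes.* Apply Lemma 3 simultaneously on all intervals $[c,d]\subset V$ between consecutive mesh points. On $G$, inequality (1) gives
$$Z(j)+Z^*(c+d-j)\ge Y(d)-Y(c)\ge-\alpha,\qquad c<j<d.$$
Since $Z^*$ has the same law as $Z$,
$$\mathbb P\big(\min_VZ<-7\alpha\big)\le\mathbb P(G^c)+\mathbb P\big(\max_VZ>6\alpha\big).\tag{5}$$

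Choose first $\delta$ and then $\eta$ small. By (2)–(5), the event $G\cap\{\max_V|Z|\le7\alpha\}$ has probability as close to $1$ as we wish, for all large $N$. On this event, $|f_N(t)-f_N(t')|\le15\alpha$ whenever $t,t'\in[-M,M]$ and $|t-t'|\le\eta$. This is the standard criterion for tightness in the uniform topology. ∎

## 3. Finite-dimensional convergence

### 3.1. One small parameter

Return to the setting of Theorem 1, and define
$$A=g'=\frac1\beta+\kappa\sqrt{\frac nm},\qquad B=\frac1\beta+\kappa\sqrt{\frac mn},\qquad\varepsilon=\frac{1+A+B}{\chi}.$$
Put $a=A/(1+A)$ and $b=B/(1+B)$. The identity $(A-1/\beta)(B-1/\beta)=\kappa^2$ says that $ab=q$, so we may use this pair in (C). Expanding the definitions gives
$$g=mA+nB,\qquad mA(1+A)=nB(1+B)=\kappa\sqrt{mn}\,(1+A+B).\tag{6}$$
Since $-2g''=\kappa\sqrt{mn}/m^2$, it follows that
$$\chi^3=mA(1+A)(1+A+B),\qquad\tau A(1+A)=2\chi^2.\tag{7}$$
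By (6) and (7), $\chi^3$ is at least each of $mA^3$, $nB^3$ and $\sqrt{mn/\beta}$. Hence
$$\varepsilon\le m^{-1/3}+n^{-1/3}+(mn/\beta)^{-1/6}.\tag{8}$$

**For the rest of this section we assume only that $\varepsilon\to0$.** From the definition of $\varepsilon$ and (7),
$$\chi\ge\varepsilon^{-1},\qquad\tau\ge2\varepsilon^{-2},\qquad\tau=2\varepsilon m,\qquad\chi\le\varepsilon^2g.\tag{9}$$

Write lattice points as $j=m+\tau s$ and $\xi=h(j)+\chi x$. Fix $M\ge1$ and consider only points with $|s|\le M$ and $x\ge-M$. By (9), these satisfy $j,\xi>0$ for large $N$. Put $R=10M$. Below, $N$ is large and constants $C$ do not depend on $N$.

### 3.2. The exponent

Put $z=e^{u/\chi}$ and $\zeta=\zeta(u)=\chi(z-1)$. Using principal logarithms, define
$$S(u)=m\log\frac{1-a}{1-az}+n\log\frac{1-b/z}{1-b}-\frac{gu}\chi,\qquad T(u)=\tau\Big(\log\frac{1-a}{1-az}-\frac{Au}\chi\Big).$$
These are holomorphic on the strip $|\operatorname{Im}u|\le\pi\chi$, except on two real rays at distance at least $1/\varepsilon$ from $0$. We have
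$$F_j(z)z^{-\xi}=F_j(1)\,e^{\Phi_{s,x}(u)},\qquad\Phi_{s,x}(u)=S(u)+sT(u)-xu.$$
Multiply the kernel (C) by $\chi$, and drop the factor $F_j(1)/F_{j'}(1)$, which cancels in determinants. The result is
$$K_N(s,x;t,y)=-\frac{\mathbf 1_{s>t}}{2\pi i}\int_{-i\pi\chi}^{i\pi\chi}e^{(s-t)T(u)-(x-y)u}\,du+\frac1{(2\pi i)^2}\iint\frac{e^{\Phi_{s,x}(u)-\Phi_{t,y}(v)}}{\zeta(u-v)}\,du\,dv.\tag{10}$$
In the double integral, $u$ and $v$ cross the strip upwards along $\operatorname{Re}u=R$ and $\operatorname{Re}v=-R$.

Define $p(u)$ and $r(u)$ by
$$\frac1p=\frac1\zeta-\frac A\chi,\qquad\frac1r=\frac1\zeta+\frac{1+B}\chi.$$
Then $p-r=\varepsilon pr$, and
$$\frac{az}{1-az}=A+\frac{A(1+A)}\chi\,p,\qquad\frac{b/z}{1-b/z}=B-\frac{B(1+B)}\chi\,r.$$
So (6) and (7) give the exact formulas
$$S'=\frac1\chi\Big(m\frac{az}{1-az}+n\frac{b/z}{1-b/z}-g\Big)=pr,\qquad T'=2p.\tag{11}$$
We need three consequences.

**(a)** The functions $\zeta,p,r$ converge to $u$ locally uniformly. Hence $S\to u^3/3$ and $T\to u^2$ locally uniformly.

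**(b)** On $|\operatorname{Re}u|\ge R$, we have $|\zeta|,|p|,|r|\ge R/2$. Indeed, there $|\zeta|\ge\chi(1-e^{-R/\chi})\to R$, while $|1/p|$ and $|1/r|$ are at most $|1/\zeta|+\varepsilon$.

**(c)** The functions $\psi_\pm(\omega)=\operatorname{Im}S(\pm R+i\omega)$ are concave on $[0,\pi\chi]$. Indeed, $\psi_\pm'=\operatorname{Re}S'$, and both $|az|$ and $|b/z|$ are less than $1$ on these lines. So $\psi'_\pm$ decreases by (11), because for $0<\rho<1$ the function
$$\operatorname{Re}\frac{\rho e^{\pm i\phi}}{1-\rho e^{\pm i\phi}}=\frac{1-\rho^2}{2(1-2\rho\cos\phi+\rho^2)}-\frac12$$
decreases in $\phi\in[0,\pi]$.

### 3.3. The contours

**Lemma 4.** *The solutions of*
$$u_\pm'(\theta)=\mp\frac1{S'(u_\pm(\theta))},\qquad u_\pm(0)=R(\pm1+2i),$$
*exist for all $\theta\ge0$. They have speed at most $1$, stay in the half-strips*
$$H_\pm=\{\pm\operatorname{Re}u\ge R,\ 0<\operatorname{Im}u<\pi\chi\},$$
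*and tend to infinity. For $|s|\le M$ and $x\ge-M$,*
$$\big|e^{\pm\Phi_{s,x}(u_\pm(\theta))}\big|\le Ce^{-\theta/2-Rx}.\tag{12}$$

*Proof.* The field $1/S'=1/(pr)$ is holomorphic off the imaginary axis. By (b), its modulus is at most $4/R^2\le1$ on $|\operatorname{Re}u|\ge R$. It is real on the horizontal sides of $H_\pm$, so by uniqueness the solutions never reach those sides. Along a solution, $\operatorname{Im}S$ is constant and $\pm\operatorname{Re}S$ decreases at unit rate.

By (a), $S'(u_\pm(0))\to R^2(-3\pm4i)$. So each solution initially moves into the interior of its half-strip. Also by (a), $\psi_\pm(2R)\to-2R^3/3<0$, while $\psi_\pm(0)=0$. A concave function on $[0,\pi\chi]$ that vanishes at $0$ takes each negative value at most once. Hence the solution could return to the vertical side only at its starting point. This is impossible because $\operatorname{Re}S$ is strictly monotone along it.

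The solution therefore stays in $H_\pm$ and exists for all $\theta$. It tends to infinity because $\pm\operatorname{Re}S$ is bounded below on bounded subsets of $H_\pm$, as the definition of $S$ shows.

Finally, (11) and (b) give
$$\frac d{d\theta}\operatorname{Re}\big(\pm\Phi_{s,-M}(u_\pm)\big)=-1-\operatorname{Re}\Big(\frac{2s}r+\frac M{pr}\Big)\le-1+\frac{4M}R+\frac{4M}{R^2}\le-\frac12.$$
The initial value is bounded by (a). Replacing $-M$ by $x$ adds $-(x+M)|\operatorname{Re}u_\pm|\le-(x+M)R$ to the real part. This proves (12). ∎

Let $\Gamma_\pm$ come in from infinity along the complex conjugate of $u_\pm$, go up the segment from $\pm R-2iR$ to $\pm R+2iR$, and leave along $u_\pm$. On that segment, the bound (12) holds with $\theta=0$, by (a).

**Proposition 5.** *Suppose that lattice points $(s,x)$ and $(t,y)$ converge to $(s_0,x_0)$ and $(t_0,y_0)$. Assume that either $s=t$ for all $N$, or $s_0\ne t_0$. Then*
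$$K_N(s,x;t,y)\to K(s_0,x_0;t_0,y_0).$$
*Moreover, $K_N(s,x;s,x)\le Ce^{-x}$ for $|s|\le M$ and $x\ge0$.*

*Proof. The double integral.* We first move the contours in (10) to $\Gamma_+$ and $\Gamma_-$. To justify this, use the variables $z,w$ of (C), and recall that $j,\xi,j',\xi'>0$.

In $|z|\ge e^{R/\chi}$, the integrand has its only pole at $1/a$ and is $O(|z|^{-2})$ at infinity. In $|w|\le e^{-R/\chi}$, its only pole is at $b$. We replace an arc of the $z$-circle by two curves to $\infty$, and an arc of the $w$-circle by two curves to $0$. By Lemma 4, these arcs and curves lie in the respective regions slit along the positive real axis. So no pole is crossed.

By (a), the curves $u_\pm$ and their velocities converge, locally uniformly in $\theta$, to those of the solutions of $u'=\mp u^{-2}$. The limit curves satisfy $u^3=u_\pm(0)^3\mp3\theta$. They go to infinity in the directions $\pi/3$ and $2\pi/3$ respectively, so the limiting contours are those of (A).

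By (a), the parametrized integrand converges pointwise to the integrand in (A). By (b), $|\zeta(u-v)|\ge R/2$. Thus (12) gives dominated convergence. It also bounds the double integral by $Ce^{-R(x+y)}$, which proves the last assertion.

*The single integral.* Suppose $s_0>t_0$, and let $u=i\omega$ with $|\omega|\le\pi\chi$. Then
$$\Big|\frac{1-az}{1-a}\Big|^2=1+A(1+A)|z-1|^2=1+\frac{2|\zeta|^2}\tau,\qquad|\zeta|\ge\frac{2|\omega|}\pi.$$
Once $(s-t)\tau\ge2$, Bernoulli's inequality gives
$$|e^{(s-t)T(i\omega)}|=\Big(1+\frac{2|\zeta|^2}\tau\Big)^{-(s-t)\tau/2}\le\frac1{1+4(s-t)\omega^2/\pi^2}.$$
By (a) and dominated convergence, the first term of (10) tends to
$$-\frac1{2\pi}\int_{\mathbb R}e^{-(s_0-t_0)\omega^2-i(x_0-y_0)\omega}\,d\omega.$$
This is the Gaussian term in (A). ∎

**Proposition 6.** *If $\varepsilon\to0$, then statement (ii) of Theorem 1 holds.*

*Proof.* Fix distinct times $t_1,\dots,t_d$. The points $(i,\mathcal L_k^N(t_i)-k/\chi)$ are determinantal with respect to $\chi^{-1}$ times counting measure. Their kernel is $K_N$, taken at lattice times that converge to the $t_i$.

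Let $\varphi:\{1,\dots,d\}\times\mathbb R\to[-1,0]$ be a step function of bounded support. Expand $\mathbb E\prod(1+\varphi)$, with the product over all points, in its Fredholm series. The $\ell$-th term is a Riemann sum, and it converges to the corresponding term for $\mathcal L$ by Proposition 5. That proposition also bounds $K_N$ uniformly on the support of $\varphi$. So Hadamard's inequality bounds the $\ell$-th term by $C^\ell\ell^{\ell/2}/\ell!$, and the expectations converge.

The same holds if the support of $\varphi$ is only bounded below. Indeed, cutting $\varphi$ off above a level $y>0$ changes the expectation by at most the mean number of points above $y$. This is at most $Ce^{-y}$, both for large $N$ and in the limit.

These expectations include the joint generating functions of the numbers of points above finitely many given levels. So those numbers converge jointly in law. The $k$-th highest point exceeds $x$ exactly when at least $k$ points do. Since $k/\chi\to0$, the finite-dimensional distributions of $\mathcal L^N$ converge to those of $\mathcal L$.

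By (B), the sequence $\lambda(\lfloor m\rfloor+j)$, $|j|\le\lfloor m\rfloor$, is Gibbs. By (9), $\tau\to\infty$ and $m/\tau\to\infty$. Theorem 2 now gives uniform convergence on compact sets. ∎

## 4. Proof of Theorem 1

If (i) holds, then $\varepsilon\to0$ by (8), and Proposition 6 gives (ii).

If (i) fails, then one of the following holds along a subsequence.

- There is an integer $k$ with $\min(m,n)<k$. Then $\lambda_k(\lfloor m\rfloor)=\lambda_{k+1}(\lfloor m\rfloor)=0$.
- There is a constant $C$ with $mn/\beta\le C$. Then all weights in the $\lfloor m\rfloor\times n$ box vanish with probability at least $(1+1/\beta)^{-mn}\ge e^{-C}$.

In both cases, $\limsup_N\mathbb P(\mathcal L^N_k(0)=\mathcal L^N_{k+1}(0))>0$ for some $k$. But $\mathcal L_k(0)>\mathcal L_{k+1}(0)$ almost surely, so the portmanteau theorem rules out (ii). ∎

## 5. Bernoulli walks

The paper [DNV] deduces Theorem 1 from a theorem on Bernoulli walks by a shear. Reversing that step recovers the Bernoulli theorem as well.

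Let $X_1<\dots<X_n$ be Bernoulli walks with up-probability $1-q$, started from $(0,\dots,n-1)$ and conditioned never to meet. This process is the Doob transform of independent walks by the Vandermonde determinant $\Delta$ [KOR]. Let $\bar m$ be an integer with $\bar m\beta>n$, and let $\gamma(x)=(\sqrt{x\beta}-\sqrt n)^2/(1+\beta)$. Let $\bar h$ be the tangent line to $\gamma$ at $\bar m$. With derivatives evaluated at $\bar m$, set
$$\bar\tau^3=\frac{2\gamma'(1-\gamma')}{(\gamma'')^2},\qquad\bar\chi^3=\frac{[\gamma'(1-\gamma')]^2}{2\gamma''}.$$

**Corollary 7** ([DNV, Theorem 1.5]). *Let $n\to\infty$. Then $\bar\chi^{-1}(\bar h-X_k)(\bar m+\lfloor\bar\tau t\rfloor)$ converges in distribution to $\mathcal L_k(t)$, uniformly on compact subsets of $\mathbb N\times\mathbb R$, if and only if $\bar\chi\to\infty$.*

*Proof.* The condition is necessary, because the rescaled walks take values in translates of $\bar\chi^{-1}\mathbb Z$, while $\mathcal L_1(0)$ has no atoms.

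For sufficiency, we realize $X_k$ as the path that first reaches height $j\ge k-1$ at time
$$U_k(j)=j+\lambda_k(j)-k+1.$$
This identity in law is known [KOR], and here is a short verification. Interlacing of the $\lambda(j)$ is equivalent to disjointness of the paths. Fix a time $t$, and stop the paths at a height $J>t+n$. By (B) and Weyl's dimension formula, their density with respect to independent walks is proportional to
$$\mathbf 1_{\text{disjoint}}\,|\Delta(U_1(J),\dots,U_n(J))|.$$
Sum over the continuations from positions $x_1<\dots<x_n$ at time $t$. The Lindström–Gessel–Viennot and Cauchy–Binet formulas give $|\det[\mathbb E_{x_k}U^{i-1}]_{i,k}|$, where $U$ is the hitting time of $J$ for one free walk started at time $t$. Now $U-t$ is a sum of $J-x$ independent waiting times with the same law. So $\mathbb E_xU^i$ is a polynomial of degree $i$ in $x$, with leading coefficient independent of $t$. The determinant is therefore a constant multiple of $\Delta(x_1,\dots,x_n)$, as required.

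On $(n/\beta,\infty)$, the function $\gamma$ is the inverse of $m\mapsto m+g(m)$. Take $m=\gamma(\bar m)$. Differentiating the inverse relation gives
$$\gamma'=\frac1{1+A},\qquad\bar\tau=(1+A)\tau,\qquad\bar\chi=\frac\chi{1+A}.$$
Hence $\varepsilon=1/\bar\chi+B/\chi\le1/\bar\chi+n^{-1/3}\to0$, and Proposition 6 applies. If $j=m+\tau s$ and $\lambda_k(j)=h(j)+\chi x$, then
$$\frac{U_k(j)-\bar m}{\bar\tau}=s+\frac A{2\chi}\Big(x-\frac{k-1}\chi\Big),\qquad\frac{(\bar h-X_k)(U_k(j))}{\bar\chi}=x-\frac{k-1}\chi.$$
So at the hitting times, the rescaled graph of the walk is the image of the rescaled graph of $\lambda_k$ under an affine map that tends to the identity. Between $U_k(j)$ and $U_k(j+1)$, the function $\bar h-X_k$ lies between its initial value and its final value plus $1$. Since $\bar\chi\to\infty$ and $\mathcal L$ is continuous, uniform convergence on compact sets follows. ∎

## References

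[A] D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978).

[AH] A. Aggarwal and J. Huang, Strong characterization for the Airy line ensemble, arXiv:2308.11908.

[BK] E. Bender and D. Knuth, Enumeration of plane partitions, *J. Combin. Theory Ser. A* 13 (1972).

[BR] A. Borodin and E. Rains, Eynard–Mehta theorem, Schur process, and their Pfaffian analogs, *J. Stat. Phys.* 121 (2005).

[CH] I. Corwin and A. Hammond, Brownian Gibbs property for Airy line ensembles, *Invent. Math.* 195 (2014).

[D] E. Dimitrov, Tightness for interlacing geometric random walk bridges, arXiv:2410.23899.

[DFF+] E. Dimitrov, X. Fang, L. Fesser, C. Serio, C. Teitler, A. Wang and W. Zhu, Tightness of Bernoulli Gibbsian line ensembles, arXiv:2011.04478.

[DNV] D. Dauvergne, M. Nica and B. Virág, Uniform convergence to the Airy line ensemble, *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023); arXiv:1907.10160.

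[DY] E. Dimitrov and Z. Yang, A note on last passage percolation and Schur processes, arXiv:2510.04713.

[J] K. Johansson, Discrete polynuclear growth and determinantal processes, *Comm. Math. Phys.* 242 (2003).

[KB] A. N. Kirillov and A. Berenstein, Groups generated by involutions, Gelfand–Tsetlin patterns, and combinatorics of Young tableaux, *Algebra i Analiz* 7 (1995).

[KOR] W. König, N. O'Connell and S. Roch, Non-colliding random walks, tandem queues, and discrete orthogonal polynomial ensembles, *Electron. J. Probab.* 7 (2002).

[O] N. O'Connell, Conditioned random walks and the RSK correspondence, *J. Phys. A* 36 (2003).

[OR] A. Okounkov and N. Reshetikhin, Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram, *J. Amer. Math. Soc.* 16 (2003).

[PS] M. Prähofer and H. Spohn, Scale invariance of the PNG droplet and the Airy process, *J. Stat. Phys.* 108 (2002).

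[S] C. Serio, Tightness of discrete Gibbsian line ensembles, *Stochastic Process. Appl.* 159 (2023).
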